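\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tcolorbox}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MAX}{\text{\normalfont\texttt{MAX}}}
\newcommand{\AVG}{\text{\normalfont\texttt{AVG}}}
\newcommand{\cost}{\operatorname{cost}}

\title{\bf A Short Proof of the Composition Theorem\\ for Distributed Metric Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elections in a metric space that are held in two steps: every district elects a representative, and the representatives elect the winner. The composition theorem of Anshelevich, Filos-Ratsikas and Voudouris states that if the two steps use voting rules with distortion $\alpha$ and $\beta$, then the whole election has distortion at most $\alpha+\beta+\alpha\beta$. We give a short proof of its most general form. We read the objective as a distance between placements of the agents, so that the electorate behaves as a single voter who moves twice, and the bound takes one line. The same distance shortens the analysis of their mechanism for the line and extends the theorem to any number of steps. We also show that the constant is exact, and that the resulting bound of $3$ for the maximum cost is optimal among all deterministic distributed mechanisms.
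\end{abstract}

\section{Introduction}\label{sec:intro}
A voting rule has to choose an outcome from an incomplete description of what the voters want. Its \emph{distortion} \citep{PR06} is the worst-case factor by which this outcome falls short of the best one. In the \emph{metric} model \citep{ABEPS18}, the agents and the alternatives are points of a metric space, and costs are distances.

Information is also lost when an election is \emph{distributed}, that is, when the agents vote in districts and each district passes on only the name of one representative alternative. \citet{AFV22}, henceforth AFV, bounded this loss by a \emph{composition theorem}: a rule with distortion $\alpha$ inside the districts, followed by a rule with distortion $\beta$ over them, has distortion at most $\alpha+\beta+\alpha\beta$. The theorem holds for a wide class of objectives, and it turns results about centralized voting into results about distributed voting.

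For a single voter, this constant is easy to explain. Suppose that she starts at distance $1$ from a point $o$ and moves twice, first by at most $\alpha$ times and then by at most $\beta$ times her current distance from $o$. After the first move she is within $1+\alpha$ of $o$, so she travels at most $\alpha+\beta(1+\alpha)$ in total. In this paper, we observe that the general theorem is this same statement in a larger space.

\subsection{Our Contributions}
Our main contribution is a short, self-contained proof of the composition theorem for all monotone, subadditive and consistent objectives (Theorem~\ref{thm:composition}). This is Theorem~5.5 of AFV, and it contains their Theorem~3.1 on averages and maxima.\footnote{Statement numbers refer to the arXiv version of their paper.}

The proof of AFV works with three kinds of quantities: the cost of an alternative for the agents, the cost of the representatives for their own districts, and the cost of an alternative for the representatives. It relates them by introducing auxiliary vectors and twice expanding and splitting the nested objective. We show that all three are values of \emph{one} distance function, whose triangle inequality is checked once. The two steps of the mechanism then give hypotheses of the same form, and no agents, districts or nested functions appear in the calculation. The two triangles in that calculation are the ones AFV use; the simplification lies in the reduction to a single voter. On the instance of Theorem~\ref{thm:exact}, every inequality that remains is an equality.

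We treat the companion results of AFV in the same way; see Table~\ref{table:overview}. In particular, their analysis of the mechanism $\lambda$-ARL on the line has two cases, two subcases and an auxiliary lemma. Ours places the winner between two alternatives of low cost.

\begin{table}[htb]
\centering
\begin{tabular}{llll}
\toprule
Setting & Upper bound & In AFV & Here\\
\midrule
Two steps & $\alpha+\beta+\alpha\beta$ & Theorems 3.1, 5.5 & Theorem~\ref{thm:composition}\\
$\lambda$-ARL on the line & $\max\{2+1/\lambda,\lambda\}$ & Theorems 4.8, 5.6 & Theorem~\ref{thm:arl}\\
Winner is a representative & $\alpha+2\gamma+2\alpha\gamma$ & Theorem 5.3 & Theorem~\ref{thm:representative}\\
Any number of steps & $\prod_t(1+\alpha_t)-1$ & not considered & Theorem~\ref{thm:levels}\\
\bottomrule
\end{tabular}
\caption{The general upper bounds proved in this paper. None of the proofs relies on an outside result.}
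\label{table:overview}
\end{table}

Finally, a short pigeonhole argument shows that the bound of $3$ given by the composition theorem is optimal for the max-of-max and max-of-average objectives in general metrics (Theorem~\ref{thm:lower}). AFV left both values in the interval $[1+\sqrt2,3]$, and to our knowledge this gap had remained open.

\subsection{Related Work}
Distributed distortion was introduced by \citet{FMV20}, and was first studied with metric costs, on the line, by \citet{FV21}. After the work of AFV, \citet{V23} closed the remaining ordinal gaps on the line, and \citet{FKVZ23} treated the variant in which every real number is an alternative. For general metrics, \citet{AKNPS25} improved several ordinal bounds and analyzed randomized mechanisms. In the centralized setting, the optimal deterministic ordinal distortion of $3$ is due to \citet{GHS20}, and \citet{KK22} attained it with a simpler rule. The proofs of AFV are the only ones we know for the composition theorem itself.

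Several of our ingredients are standard. That a monotone subadditive function of distances again satisfies the triangle inequality is a classical fact about products of metric spaces \citep[see][]{BD81}. The estimate with two triangles, and the factor of $2$ lost by restricting centers to input points, are familiar from divide-and-conquer clustering \citep{GMMO00}. The choice of an acceptable alternative near the optimum in Section~\ref{sec:line} comes from the first case of the proof of AFV, and is also used by \citet{AFJV23} for threshold approvals. Metrics with distances $1$, $2$ and $3$ are common in lower bounds, including those of the latter paper, and counting messages is the usual approach to voting with limited communication \citep[e.g.,][]{K20}.

\section{Preliminaries}\label{sec:prelim}
We use the model of AFV. An instance $I=(N,A,D,\delta)$ consists of:
\begin{itemize}
\item a finite set $N$ of \emph{agents} and a finite set $A$ of \emph{alternatives};
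\item a set $D$ of \emph{districts}, which partition the agents into nonempty sets $N_d$, $d\in D$;
\item a metric $\delta$ on $N\cup A$, where distinct elements may be at distance $0$.
\end{itemize}
A \emph{distributed mechanism} first chooses a \emph{representative} $y_d\in A$ for each district $d$, with no information about the agents of other districts. It then chooses the \emph{winner} $w\in A$ by a second election, with one voter at $y_d$ for each $d$, and with no further access to the preferences of the agents. A mechanism is \emph{cardinal} if its voting rules see distances, and \emph{ordinal} if they see only rankings. All mechanisms in this paper are deterministic.

\subsection{Objectives}
Let $h$ map finite vectors of nonnegative numbers to nonnegative numbers. We call $h$ \emph{admissible} if it has the three properties required by AFV:
\begin{itemize}
\item \textbf{Monotonicity}: $h(u)\le h(v)$ whenever $u\le v$ coordinatewise.
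\item \textbf{Subadditivity}: $h(u+v)\le h(u)+h(v)$, and $h(cv)\le c\,h(v)$ for $c\ge1$. We call the latter condition \emph{scaling}.
\item \textbf{Consistency}: $h(c,\dots,c)=c$.
\end{itemize}
The average $\AVG$ and the maximum $\MAX$ are admissible. An objective $F\circ G$ is given by two admissible functions $f$ and $g$. The costs of an alternative $j$ for a district and for the whole instance are
\[
\cost_d(j)=g\big((\delta(i,j))_{i\in N_d}\big),
\qquad
\cost(j)=f\big((\cost_d(j))_{d\in D}\big).
\]
Throughout, $o$ denotes an alternative of minimum cost.

\subsection{Distortion}
For $\gamma\ge1$, a voting rule has \emph{$h$-distortion at most $\gamma$} if, on every input with voters $V$, its output $a$ satisfies
\[
h\big((\delta(v,a))_{v\in V}\big)\le\gamma\cdot h\big((\delta(v,j))_{v\in V}\big)
\qquad\text{for all } j\in A.
\]
For a rule used in the second step, we need this only on inputs whose voters are alternatives. A distributed mechanism has \emph{$(F\circ G)$-distortion at most $\gamma$} if $\cost(w)\le\gamma\cost(o)$ on every instance.

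\section{The Composition Theorem for General Metric Spaces}\label{sec:metric}
The theorem concerns the following class of mechanisms.

\begin{tcolorbox}[title={$\alpha$-in-$\beta$-over mechanisms (AFV)},colback=white]
\begin{enumerate}
\item Every district elects its representative by a rule with $g$-distortion at most $\alpha$.
\item The representatives elect the winner by a rule with $f$-distortion at most $\beta$.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}[AFV]\label{thm:composition}
For all admissible $f$ and $g$, every $\alpha$-in-$\beta$-over mechanism has $(F\circ G)$-distortion at most $\alpha+\beta+\alpha\beta$.
\end{theorem}

\begin{proof}
A \emph{placement} $p$ assigns a point $p_i\in N\cup A$ to each agent $i$. For two placements, let
\[
\Delta_d(p,q)=g\big((\delta(p_i,q_i))_{i\in N_d}\big),
\qquad
\Delta(p,q)=f\big((\Delta_d(p,q))_{d\in D}\big).
\]
These functions are symmetric. A monotone subadditive $h$ turns $u\le v+v'$ into $h(u)\le h(v)+h(v')$, so the triangle inequality passes from $\delta$ to each $\Delta_d$, and from these to $\Delta$.

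Let $x$ leave every agent where she is, let $y$ place her at the representative of her district, and identify an alternative $j$ with the placement of everybody at $j$. Then $\cost(j)=\Delta(x,j)$, and
\[
\Delta(x,y)\le\alpha\,\Delta(x,o),
\qquad
\Delta(y,w)\le\beta\,\Delta(y,o).
\]
The first inequality follows from the in-district guarantees $\Delta_d(x,y)\le\alpha\,\Delta_d(x,o)$ by monotonicity and scaling of $f$. The second is the over-districts guarantee itself, since $\Delta_d(y,j)=\delta(y_d,j)$ by consistency of $g$. The triangles $x,y,w$ and $y,x,o$ now give
\[
\Delta(x,w)
\le\Delta(x,y)+\beta\,\Delta(y,o)
\le(1+\beta)\,\Delta(x,y)+\beta\,\Delta(x,o)
\le(\alpha+\beta+\alpha\beta)\,\Delta(x,o).\qedhere
\]
\end{proof}

We next recover the two numerical bounds that AFV derive from the theorem. A cardinal rule can minimize its own objective exactly, so that $\alpha=\beta=1$.

\begin{corollary}\label{cor:cardinal}
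For all admissible $f$ and $g$, some cardinal distributed mechanism has $(F\circ G)$-distortion at most $3$.
\end{corollary}

For ordinal mechanisms, we use the rule \textsc{PluralityVeto}. By \citet[Theorem~1 and its proof]{KK22}, its output $a$ is the top choice of some voter, and there is a permutation $\pi$ of the voters such that every voter $v$ weakly prefers $a$ to the top choice of $\pi(v)$. Hence, for every $j\in A$,
\[
\delta(v,a)\le\delta(v,j)+\delta(\pi(v),j)+\delta\big(\pi(v),\operatorname{top}(\pi(v))\big).
\]
The last term is at most $\delta(\pi(v),j)$, and it is $0$ when the voters are alternatives. Taking the average or the maximum over $v$ gives $\alpha=3$ and $\beta=2$.

\begin{corollary}\label{cor:ordinal}
For $F,G\in\{\AVG,\MAX\}$, using \textsc{PluralityVeto} in both steps gives $(F\circ G)$-distortion at most $11$.
\end{corollary}

We now turn to lower bounds. The first shows that the proof of Theorem~\ref{thm:composition} loses nothing, for any values of the parameters.

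\begin{theorem}\label{thm:exact}
For all $\alpha,\beta\ge1$ and $F,G\in\{\AVG,\MAX\}$, some $\alpha$-in-$\beta$-over mechanism has $(F\circ G)$-distortion exactly $\alpha+\beta+\alpha\beta$.
\end{theorem}

\begin{proof}
Take two districts $\{i_1\}$ and $\{i_2\}$, and four alternatives $o,y_1,y_2,w$. Let $\delta$ be the shortest-path metric of the cycle formed by the two paths $o,i_d,y_d,w$, for $d=1,2$, whose edges have lengths $1$, $\alpha$ and $\beta(1+\alpha)$ in this order.

The alternative closest to $i_d$ is $o$, at distance $1$, so a rule with distortion $\alpha$ may choose $y_d$. For the voters $y_1,y_2$, the $F$-cost of $o$ is $1+\alpha$, and that of $w$ is $\beta(1+\alpha)$. The $F$-cost of each $y_d$ is at least $1+\alpha$, because $\delta(y_1,y_2)=2(1+\alpha)$. So a rule with distortion $\beta$ may choose $w$. Take cardinal rules that make these choices on these inputs and choose optimally on all others. Here $\cost(o)=1$ and $\cost(w)=\alpha+\beta(1+\alpha)$, which matches Theorem~\ref{thm:composition}.
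\end{proof}

For the objectives $\AVG\circ\AVG$ and $\AVG\circ\MAX$, Corollary~\ref{cor:cardinal} is known to be optimal among all distributed mechanisms \citep{FV21,AFV22}. The same holds when $F=\MAX$.

\begin{theorem}\label{thm:lower}
For every admissible $g$, every distributed mechanism has $(\MAX\circ G)$-distortion at least $3$, even if it is cardinal and there are only two agents and four alternatives.
\end{theorem}

\begin{proof}
Take four alternatives at pairwise distance $2$, and two single-agent districts whose agents are at distance $2$. For a two-element set $S\subseteq A$, an agent has \emph{type $S$} if she is at distance $1$ from the alternatives in $S$ and at distance $3$ from the other two. Any choice of types gives a metric, since every triangle has sides $(2,2,2)$, $(2,1,1)$, $(2,1,3)$ or $(2,3,3)$. An alternative has cost $1$ if it belongs to the types of both agents, and cost $3$ otherwise.

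There are six types and four alternatives, so two types $S\ne S'$ lead to the same representative in the first district. Choose $a\in S\setminus S'$ and $b\in S'\setminus S$, and give the second agent type $\{a,b\}$. The only alternative of cost $1$ is $a$ when the first agent has type $S$, and $b$ when she has type $S'$. The second step receives the same input in these two instances, so in at least one of them the winner has cost $3$.
\end{proof}

\section{A Shorter Analysis on the Line Metric}\label{sec:line}
In this section, the agents and the alternatives are real numbers, and the objective is $\MAX\circ G$. We assume that, for every district $d$ and all alternatives $a\le j\le b$,
\begin{equation}\label{eq:between}
\cost_d(j)\le\max\{\cost_d(a),\cost_d(b)\}.
\end{equation}
This holds for $\AVG$ and $\MAX$, whose district costs are convex in the position of the alternative. It also holds under the single-peakedness assumption of AFV, namely that $\cost_d$ increases on both sides of a unique minimizer, because $j$ lies between that minimizer and one of $a,b$.

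For $\lambda\ge1$, an alternative $j$ is \emph{$\lambda$-acceptable} for $d$ if $\cost_d(j)\le\lambda\min_{a\in A}\cost_d(a)$.

\begin{tcolorbox}[title={$\lambda$-\textsc{Acceptable-Rightmost-Leftmost}, or $\lambda$-ARL (AFV)},colback=white]
\begin{enumerate}
\item In every district $d$, let $y_d$ be the largest $\lambda$-acceptable alternative.
\item Let $w=\min_{d\in D}y_d$.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}[AFV]\label{thm:arl}
On the line, $\lambda$-ARL has $(\MAX\circ G)$-distortion at most $\max\{2+1/\lambda,\lambda\}$ for every admissible $g$ that satisfies \eqref{eq:between}.
\end{theorem}

\begin{proof}
We use the triangle inequality for $\Delta_d$, recalling that $\Delta_d(x,a)=\cost_d(a)$ and $\Delta_d(a,b)=\delta(a,b)$ for alternatives $a,b$. Let $r=\cost(o)=\max_d\cost_d(o)$, and let $e$ be a district with $y_e=w$.

Some $\lambda$-acceptable alternative $z$ for $e$ satisfies $\delta(o,z)\le(1+1/\lambda)r$. Indeed, if $o$ is acceptable, take $z=o$. Otherwise, a minimizer $z$ of $\cost_e$ has $\cost_e(z)<r/\lambda$, and $\delta(o,z)\le\cost_e(o)+\cost_e(z)$.

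For every district $d$, the definition of the mechanism gives $z\le w\le y_d$. At the two ends of this interval,
\[
\cost_d(z)\le\cost_d(o)+\delta(o,z)\le(2+1/\lambda)r,
\qquad
\cost_d(y_d)\le\lambda\cost_d(o)\le\lambda r.
\]
By \eqref{eq:between}, $\cost_d(w)$ is at most the larger of these two bounds.
\end{proof}

The two bounds are equal when $\lambda=1+\sqrt2$.

\begin{corollary}\label{cor:arl}
Under the same assumptions, $(1+\sqrt2)$-ARL has $(\MAX\circ G)$-distortion at most $1+\sqrt2$.
\end{corollary}

By Theorem~\ref{thm:lower}, no mechanism achieves this guarantee in general metrics.

\section{Extensions and Generalizations}\label{sec:extensions}

\subsection{Choosing the Winner among the Representatives}
Suppose that the second rule has to output a representative, and that its guarantee holds only in comparison with the other representatives. AFV handle this variant for $\AVG$ and $\MAX$; for $\AVG$, they sum over all pairs of representatives. Comparing with a single representative suffices, and works for all admissible objectives.

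\begin{theorem}\label{thm:representative}
Let $f$ and $g$ be admissible. If the first rule has $g$-distortion at most $\alpha$, and the second has $f$-distortion at most $\gamma$ with respect to the set of representatives, then the $(F\circ G)$-distortion is at most $\alpha+2\gamma+2\alpha\gamma$.
\end{theorem}

\begin{proof}
Given $j\in A$, let $z$ be a representative closest to $j$. Then $\delta(y_d,z)\le\delta(y_d,j)+\delta(j,z)\le2\delta(y_d,j)$ for every $d$. Hence $\Delta(y,w)\le\gamma\,\Delta(y,z)\le2\gamma\,\Delta(y,j)$, and Theorem~\ref{thm:composition} applies with $\beta=2\gamma$.
\end{proof}

The mechanism of Corollary~\ref{cor:ordinal} does not pay this factor of $2$. If each representative ranks itself first, then \textsc{PluralityVeto} already outputs a representative. The ordinal bound of $19$ that AFV give for this variant (their Corollary~5.4) can therefore be replaced by $11$.

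\subsection{More than Two Steps}
Let the agents be the leaves of a rooted tree, all at level $0$, with the root at level $L$. Every node $B$ at level $t\ge1$ has its children at level $t-1$ and carries an admissible function $h_B$. It elects a representative $y_B\in A$ by a rule with $h_B$-distortion at most $\alpha_t$. The voters are the representatives of its children, and an agent represents herself. The winner $w$ is the representative of the root. The cost of an alternative $j$ is obtained by putting $\delta(i,j)$ at each leaf $i$ and applying the functions $h_B$ up to the root.

\begin{theorem}\label{thm:levels}
Every such mechanism has distortion at most $\prod_{t=1}^{L}(1+\alpha_t)-1$.
\end{theorem}

\begin{proof}
For placements $p,q$, put $\delta(p_i,q_i)$ at each leaf $i$, and let $\Delta_B(p,q)$ be the resulting value at node $B$. Write $\Delta$ for the value at the root. As before, $\Delta$ is symmetric and satisfies the triangle inequality.

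Let $y^t$ place every agent at the representative of her ancestor at level $t$, so that $y^0=x$ and $y^L=w$. By consistency, the guarantee at a node $B$ of level $t$ reads $\Delta_B(y^{t-1},y^t)\le\alpha_t\Delta_B(y^{t-1},o)$. Monotonicity and scaling carry this inequality up to the root. The quantity $\Phi_t=\Delta(o,x)+\Delta(x,y^t)$ therefore satisfies
\[
\Phi_t\le\Phi_{t-1}+\Delta(y^{t-1},y^t)\le\Phi_{t-1}+\alpha_t\,\Delta(y^{t-1},o)\le(1+\alpha_t)\,\Phi_{t-1}.
\]
Since $\Phi_0=\cost(o)$ and $\Phi_L=\cost(o)+\cost(w)$, the bound follows.
\end{proof}

\section{Open Problems}\label{sec:open}
With Theorem~\ref{thm:lower}, the optimal distortion of deterministic cardinal mechanisms in general metrics is $3$ for all four combinations of $\AVG$ and $\MAX$. For ordinal mechanisms, the best bounds we know are $[7,11]$ for $\AVG\circ\AVG$ and $[2+\sqrt5,7]$ for $\AVG\circ\MAX$ \citep{AFV22,AKNPS25}. By Theorem~\ref{thm:exact}, an improvement on $11$ has to use more about the two rules than their distortion bounds of $3$ and $2$. It would also be interesting to determine the optimal cardinal distortion for $\MAX\circ G$ in Euclidean spaces, and to decide whether the exponential dependence on the number of steps in Theorem~\ref{thm:levels} is unavoidable for all mechanisms.

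\end{document}
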